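\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\olPi}{\overline{\Pi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Matrix Multiplication Barrier for\\ Approximately Counting Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a barrier to approximating the number of spanning trees of an $m$-edge graph in almost-linear time. Suppose that an almost-linear time algorithm achieves a factor $\exp(m^{1/2-\delta})$, and that the logarithm of its estimate is a low-degree polynomial in the edge weights. We prove that $q\times q$ matrices can then be multiplied in amortized time $O(q^{2+\eps})$ for every $\eps>0$. Moreover, unless $\omega=2$, a single $N\times N$ product can be computed polynomially faster than $N^\omega$. The exponent $1/2$ is best possible. The barrier extends to estimators satisfying a weak analytic stability condition, and it is already present on graphs whose electrical flows are localized up to a constant. For unrestricted algorithms we obtain only a weaker consequence, about counting triangles.
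\end{abstract}

\section{Introduction}

A nearly uniform spanning tree of a graph with $n$ vertices and $m$ edges can be sampled in almost-linear time \cite{Sch18,ALOVV21}. Counting the spanning trees, even up to a constant factor, has remained slower. After \cite{DPPR17,CGPSSW18,LPY25}, the best bound we know of is the $\widetilde O(m+n^{3/2})$ of Li and Yang \cite{LY26}, who ask whether it is optimal.

The counting algorithm of Liu, Peng and Yang \cite{LPY25} is one of the main applications of the localization of electrical flows \cite{SRS18}. Gurel-Gurevich, Nachmias and Sachdeva \cite{GNS26} recently proved localization at the optimal order: the entry-wise absolute value $\olPi$ of the transfer-current matrix has spectral norm at most $2\log n$. One would now like to know whether electrical methods can bring counting all the way down to almost-linear time. We exhibit an obstruction which no improvement in localization can remove.

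For conductances $c\in\R^E_{>0}$ write $\tau(c)=\sum_T\prod_{e\in T}c_e$, where $T$ ranges over the spanning trees of $G=(V,E)$, and put $\tau(G)=\tau(\one)$. A {\bf polynomial estimator} with error $a\ge1$ and degree $d\ge1$ is a randomized algorithm which, given $G$, writes down an arithmetic circuit for a polynomial $Y$ of degree at most $d$ such that
\[
 \Pr\big(\abs{Y(c)-\log\tau(c)}>a\big)\le \frac1m
 \qquad\text{for each fixed } c\in[\tfrac12,\tfrac32]^E .
\]
Thus $e^{Y(c)}$ approximates $\tau(c)$ within a factor $e^a$. The circuit may depend on $G$ in any way, for instance through preconditioners, sketches or sampling probabilities. Let $\omega$ be the exponent of bilinear algorithms for matrix multiplication over $\F_2$.

\begin{theorem}\label{thm:polynomial}
Let $0<\delta\le1/2$. Suppose there is a polynomial estimator with $ad=O(m^{1/2-\delta})$ that runs in time $m^{1+o(1)}$. Then for every $\eps>0$ there are randomized algorithms which
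\begin{enumerate}[label=(\roman*)]
\item multiply any $\lceil q^{4/\delta}\rceil$ pairs of $q\times q$ matrices over $\F_2$ in time $O(q^{2+\eps})$ per pair;
\item multiply two $N\times N$ matrices over $\F_2$ in time $O(N^{\omega'+\eps})$, where
$\omega'=\dfrac{\omega}{1+\delta(\omega-2)/3}$.
\end{enumerate}
\end{theorem}

\noindent Running times count operations on real numbers at unit cost, see Section~\ref{sec:prelim}. A bilinear algorithm as in (i) would give $\omega=2$, by Sch\"onhage's theorem \cite{Sch81}. Ours uses rounding, so we obtain (ii) instead. Since $\omega'<\omega$ whenever $\omega>2$, the conclusion is that either $\omega=2$, or every bilinear algorithm can be beaten by a polynomial factor. Several fine-grained hypotheses have recently been refuted by algebraic algorithms (see, e.g., \cite{Fis26}). The present barrier survives every improvement of $\omega$ short of $\omega=2$.

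The exponent $1/2$ in the hypothesis is exactly where the problem becomes easy.

\begin{theorem}\label{thm:upper}
There is a polynomial estimator with error $O(\sqrt n\log n)$ and degree $O(\log n)$ that runs in time $\widetilde O(m)$.
\end{theorem}

\subsection{Stable estimators}

The proof needs much less than a polynomial which is accurate on a whole box. An {\bf estimator} is a randomized algorithm which, given $G$, writes down a straight-line program $Y$ in the conductances, using $+,-,\times,\div$ and $\log$. One may think of $Y$ as the transcript of an arbitrary algorithm run on $G$, with all its discrete decisions frozen. Let $\sigma\in\{\pm1\}^E$ be uniform and independent of $Y$, and set
\begin{equation}\label{eq:g}
 g(z):=Y(\one+z\sigma)-\log\tau(\one+z\sigma).
\end{equation}
For $a,D\ge1$ and $0<\rho\le1/2$, we call the estimator $(a,\rho,D)$-{\bf stable} if the following hold.
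\begin{enumerate}[label=(S\arabic*)]
\item For each fixed $z\in[-\rho,\rho]$, with probability at least $1-\frac{1}{1000D}$ the value $g(z)$ is defined and $\abs{g(z)}\le a$.
\item With probability at least $0.99$, the function $g$ is defined on $(-\rho,\rho)$ and has a holomorphic extension to the disc $\abs z<\rho$ of modulus at most $ae^D$.
\end{enumerate}
The {\bf quality} of the estimator is $aD/\rho$.

Every algorithm that approximates $\tau(G)$ within a constant factor yields a stable estimator of quality $O(\sqrt n)$: it suffices to output a constant program (see Section~\ref{sec:prelim}). Our main theorem shows that on sparse graphs any polynomial improvement on this trivial quality meets the barrier. It also covers all algorithms, stable or not, for the {\bf marginals} $p=(p_e)_{e\in E}$, where $p_e$ is the probability that $e$ lies in a uniform spanning tree.

\begin{theorem}\label{thm:main}
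Let $0<\delta\le1/2$ and $\eps\ge0$. Suppose that one of the following exists and runs in time $O(m^{1+\eps})$:
\begin{enumerate}[label=(\alph*)]
\item a stable estimator of quality $O(m^{1/2-\delta})$;
\item an algorithm that outputs $\hat p$ with $\norm{\hat p-p}_2=O(m^{1/2-\delta})$ with probability at least $3/4$.
\end{enumerate}
Then for all $\gamma>3/\delta$ and $\eps'>\eps$, any $k\ge q^{\gamma-2}$ pairs of $q\times q$ matrices over $\F_2$ can be multiplied in total time $O((kq^2)^{1+\eps'})$. Furthermore, two $N\times N$ matrices over $\F_2$ can be multiplied in time $O(N^\beta)$ for every
\[
 \beta>\omega\cdot\frac{1+\eps}{1+\delta(\omega-2)/3}\,.
\]
It suffices that (a) or (b) holds on the graphs with $m\le2n$, or alternatively on the graphs with $\norm{\olPi}_{2\to2}\le4$.
\end{theorem}

In particular, if matrix multiplication requires time $N^{\omega-o(1)}$, then stable estimators of quality $m^{o(1)}$ require time $m^{(4+\omega)/6-o(1)}$.

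We do not know how to remove the stability assumption from (a), and we have not checked it for the particular algorithms of \cite{DPPR17,CGPSSW18,LPY25,LY26}. An unrestricted algorithm reveals a single number, from which one cannot read off a matrix. For such algorithms we prove only the following.

\begin{theorem}\label{thm:unrestricted}
Let $0<\delta\le1/2$. Suppose some algorithm approximates $\tau(G)$ within a factor $\exp(O(m^{1/2-\delta}))$, with probability at least $2/3$, in time $m^{1+o(1)}$. Then for every $\eps>0$ the number of triangles in a graph with $h$ vertices and maximum degree $\Delta$ can be approximated within an additive $O(\Delta^{7/2}h^{1/2-\delta+\eps})$ in time $O(\Delta h^{1+\eps})$.
\end{theorem}

When $\Delta$ is a small power of $h$, this error is polynomially below $\sqrt h$, which is beyond the reach of plain random sampling. We know of no algorithm that achieves it, but we cannot tie it to $\omega$.

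The closest earlier work is by Musco, Netrapalli, Sidford, Ubaru and Woodruff \cite{MNSUW18} and by Dwaraknath, Karmarkar and Sidford \cite{DKS23}. They reduce triangle detection to approximating log-determinants and effective resistances, and the idea of reading triangles from a Taylor coefficient is taken from them. Their reductions need accuracy high enough to see a single triangle. Ours tolerates a polynomially large additive error in $\log\tau$.

Differentiating a circuit for the determinant is the classical argument of Baur and Strassen \cite{BS83} in the exact setting. The new observation is that it survives crude approximation. The error in the gradient is bounded in $\ell_2$ independently of the dimension, so in a large graph most of its coordinates are very accurate. We also use the self-correction method of Blum, Luby and Rubinfeld \cite{BLR93}. Theorem~\ref{thm:upper} is a variant of the standard trace-estimation approach \cite{Hut89,HAB14}, included to show tightness.

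\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple, and those given to a counting algorithm are connected. Algorithms run on a random access machine that also has real registers, on which $+,-,\times,\div,\log$ and comparisons cost one step. Randomized algorithms succeed with probability at least $2/3$ unless stated otherwise. We may assume that inputs are larger than any fixed constant. We use the Baur--Strassen theorem \cite{BS83}, or reverse-mode differentiation, in the following form: if a straight-line program of length $\ell$ is defined at a point, then its gradient there can be computed in $O(\ell)$ steps.

Orient the edges arbitrarily, and let $B$ be the signed incidence matrix, with rows $b_e^\top$. For conductances $c$ put $C=\diag(c)$, $L=B^\top CB$ and
\[
 \Pi_c:=C^{1/2}BL^+B^\top C^{1/2}.
\]
This is an orthogonal projection of rank $n-1$. We write $\Pi=\Pi_{\one}$, and $\overline X$ for the entry-wise absolute value of a matrix $X$. By Kirchhoff's formula, $p_e=\Pi(e,e)$.

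Let $\norm s_\infty\le1/2$ and $S=\diag(s)$, and let $c(\one+s)$ denote the coordinatewise product. The matrix-tree theorem and the identity $\det(I+XX')=\det(I+X'X)$ give $\tau(c(\one+s))=\tau(c)\det(I+\Pi_cS\Pi_c)$. Hence
\begin{equation}\label{eq:series}
 \log\tau(c(\one+s))-\log\tau(c)
 =\tr\log(I+\Pi_cS\Pi_c)
 =\sum_{j\ge1}\frac{(-1)^{j+1}}{j}\tr(\Pi_cS\Pi_c)^j .
\end{equation}
We use the series to define the left side for complex $s$. The $j$-th trace has modulus at most $(n-1)\norm s_\infty^j$, and $1\le\tau(G)\le2^m$. Therefore
\begin{equation}\label{eq:firstorder}
 \abs{\log\tau(\one+s)}\le2m,
 \qquad
 \abs{\log\tau(\one+s)-\log\tau(G)-p^\top s}\le n\norm s_\infty^2 .
\end{equation}
In particular, $p$ is the gradient of $\log\tau$ at $\one$.

The second bound justifies the remark about trivial quality. Since $\mathbb E(p^\top\sigma)^2\le\sum_ep_e<n$, with probability $1-10^{-4}$ we have $\abs{\log\tau(\one+z\sigma)-\log\tau(G)}=O(1)$ on the whole disc $\abs z\le1/(2\sqrt n)$. So a constant program that is within $O(1)$ of $\log\tau(G)$ with probability $1-10^{-4}$ is $(O(1),1/(2\sqrt n),1)$-stable.

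\subsection{Two graph operations}

Let $G'$ be obtained from $G$ by subdividing every edge once. It has $2m$ edges and $n+m$ vertices. A spanning tree of $G'$ consists of a spanning tree of $G$ together with one half of each remaining edge. Thus, for either half $e'$ of an edge $e$,
\begin{equation}\label{eq:subdivide}
 p_{e'}(G')=\frac{1+p_e(G)}2 .
\end{equation}

Next, let $H$ be a graph, not necessarily connected, with $h$ vertices, maximum degree at most $\Delta$ and Laplacian $L_H$. For an integer $\lambda\ge\max(\Delta,1)$, let $G_\lambda$ be obtained by adding $\lambda$ new vertices and joining each of them to all the vertices of $H$.

\begin{lemma}[Joins]\label{lem:join}
The graph $G_\lambda$ satisfies $\norm{\olPi}_{2\to2}\le4$, and
\begin{align}
 \log\tau(G_\lambda)&=(\lambda-1)\log h+(h-1)\log\lambda+\log\det(I+L_H/\lambda),\label{eq:jointau}\\
 \lambda\,p_e(G_\lambda)&=b_e^\top(I+L_H/\lambda)^{-1}b_e\qquad\text{for } e\in E(H).\label{eq:joinp}
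\end{align}
\end{lemma}

\begin{proof}
Write the Laplacian of $G_\lambda$ in block form, and define $\Gamma$, by
\[
 L=\begin{pmatrix}L_H+\lambda I&-\one\one^\top\\-\one\one^\top&hI\end{pmatrix},
 \qquad
 \Gamma:=\begin{pmatrix}(L_H+\lambda I)^{-1}&0\\0&\frac1h\left(I-\frac1\lambda\one\one^\top\right)\end{pmatrix}.
\]
Let $0=\mu_1\le\dots\le\mu_h$ be the eigenvalues of $L_H$. The non-zero eigenvalues of $L$ are $h+\lambda$, the numbers $\mu_i+\lambda$ for $i\ge2$, and $h$ with multiplicity $\lambda-1$. Their product divided by $h+\lambda$ is $\tau(G_\lambda)$, which gives \eqref{eq:jointau}.

Suppose the entries of $y=(y_1,y_2)$ sum to zero, and let $\Gamma y=(x_1,x_2)$. Then $\one^\top x_2=0$ and $\one^\top x_1=-\one^\top y_2/\lambda$, so $L\Gamma y=y$. It follows that $\Pi=B\Gamma B^\top$, which gives \eqref{eq:joinp}.

Finally, let $W$ be the diagonal matrix of degrees of $G_\lambda$. We have $\olPi\le\overline B\,\overline\Gamma\,\overline B^\top$ entry-wise, and $\overline B^\top\overline B\preceq2W$. Hence
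\[
 \norm{\olPi}_{2\to2}\le2\norm{W^{1/2}\overline\Gamma W^{1/2}}_{2\to2}.
\]
The first block of $\Gamma$ has non-negative entries and norm $1/\lambda$, and the corresponding degrees are at most $2\lambda$. The second block of $\overline\Gamma$ has norm at most $2/h$, and the corresponding degrees equal $h$. So the right side is at most $4$.
\end{proof}

\section{Differentiating an estimator}

The key feature of the next bound is that it does not depend on the number of edges.

\begin{lemma}[Gradient estimate]\label{lem:gradient}
Let $Y$ be the output of an $(a,\rho,D)$-stable estimator. With probability at least $0.9$, the program $Y$ is defined at $\one$ and
\[
 \norm{\nabla Y(\one)-p}_2\le24\,aD/\rho .
\]
\end{lemma}

The proof uses the interpolation formula of M.~Riesz \cite{Rie14}, which is a finite form of Bernstein's inequality. If $f$ is a trigonometric polynomial of degree at most $d$ and $\theta_j=(2j-1)\pi/(2d)$, then
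\begin{equation}\label{eq:riesz}
 f'(0)=\sum_{j=1}^{2d}\frac{(-1)^{j+1}f(\theta_j)}{4d\sin^2(\theta_j/2)},
 \qquad\text{and}\qquad
 \sum_{j=1}^{2d}\frac1{4d\sin^2(\theta_j/2)}=d .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:gradient}]
Let $\kappa=aD/\rho$ and $d=\lceil2D\rceil\le3D$, and put $z_j=\frac\rho2\sin\theta_j$ for $1\le j\le2d$. These points are deterministic. Let $\Omega$ be the event that the conclusion of (S2) holds and $\abs{g(z_j)}\le a$ for all $j$. By a union bound, $\Pr(\Omega^c)\le0.01+0.006=0.016$.

Assume that $\Omega$ occurs. By Cauchy's estimate the $i$-th Taylor coefficient of $g$ at $0$ has modulus at most $ae^D\rho^{-i}$. So the Taylor polynomial $u$ of degree $d$ satisfies
\[
 \abs{g(z)-u(z)}\le ae^D2^{-d}\le a\qquad\text{for }\abs z\le\rho/2,
\]
and in particular $\abs{u(z_j)}\le2a$. Applying \eqref{eq:riesz} to $f(\theta)=u(\frac\rho2\sin\theta)$ gives $\frac\rho2\abs{u'(0)}\le2ad$. We conclude that $\abs{g'(0)}\le12\kappa$ on $\Omega$.

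Whenever $Y$ is defined at $\one$, set $v=\nabla Y(\one)-p$. By \eqref{eq:g} and \eqref{eq:firstorder} we have $g'(0)=v^\top\sigma$. The signs $\sigma$ are independent of $Y$. Given $Y$, the second moment of $v^\top\sigma$ is $\norm v_2^2$ and its fourth moment is at most $3\norm v_2^4$. The Paley--Zygmund inequality yields
\[
 \Pr\Big(\abs{v^\top\sigma}\ge\tfrac12\norm v_2\ \Big|\ Y\Big)\ge\frac3{16}.
\]
If $\norm v_2>24\kappa$, this event is incompatible with $\Omega$. Therefore
\[
 \Pr(\norm v_2>24\kappa)\le\tfrac{16}3\Pr(\Omega^c)<0.09 .
\]
By (S1), the program is undefined at $\one$ with probability at most $0.001$.
\end{proof}

\begin{lemma}[Polynomial estimators are stable]\label{lem:polystable}
A polynomial estimator with error $a$ and degree $d$ is $(a,\frac12,D)$-stable with $D=2d+\log(5m)$, provided that $1000D\le m$.
\end{lemma}

\begin{proof}
Condition (S1) follows by conditioning on $\sigma$. For (S2), consider the $d+1$ equally spaced points $x_j=-\frac12+\frac jd$. By \eqref{eq:firstorder}, with probability at least $1-(d+1)/m\ge0.99$ the polynomial $z\mapsto Y(\one+z\sigma)$ is bounded by $a+2m$ at all of them. On the disc $\abs z\le1/2$, the Lagrange basis polynomial of $x_j$ has modulus at most
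\[
 \frac{d^d}{j!\,(d-j)!}\le e^d\binom dj .
\]
Hence $\abs{g(z)}\le(2e)^d(a+2m)+2m\le ae^D$ on this disc.
\end{proof}

\section{From marginals to matrix products}

Let $H$ have $h$ vertices and maximum degree at most $\Delta$, where $1\le\Delta\le h$. Write $t_e$ for the number of triangles of $H$ containing the edge $e$. Fix a constant $\eta\in(0,1]$ and set
\[
 J:=\lceil8/\eta\rceil,\qquad\Lambda:=\lceil4\Delta h^\eta\rceil .
\]
The {\bf test graphs} of $H$ are the joins $G_{j\Lambda}$ for $1\le j\le J+1$. Each of them has $O(\Delta h^{1+\eta})$ edges. Implied constants below may depend on $\eta$.

\begin{lemma}[Extracting triangles]\label{lem:triangles}
Let $h$ be sufficiently large. Each of the following can be done in time $O(\Delta h\log h)$.
\begin{enumerate}[label=(\roman*)]
\item Given the marginals of every test graph up to an $\ell_2$ error $\kappa$, compute integers $\hat t_e$ that equal $t_e$ for all but $O(\Lambda^6\kappa^2)$ edges of $H$.
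\item Given $\log\tau$ of every test graph up to an error $a\ge1$, compute the number of triangles of $H$ up to an error $O(\Lambda^3a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r\in\{2,3\}$. By inverting a Vandermonde matrix we find rational constants $\alpha_{r,j}$ such that, for $0\le i\le J$, the sum $\sum_{j=1}^{J+1}\alpha_{r,j}j^{-i}$ equals $1$ if $i=r$ and $0$ otherwise. Suppose $\phi(x)=\sum_i\phi_ix^i$ with $\abs{\phi_i}\le h(2\Delta)^i$. Since $2\Delta/\Lambda\le h^{-\eta}/2$ and $\Lambda\le5h^2$, we get
\begin{equation}\label{eq:extrapolate}
 \Big\lvert\Lambda^r\sum_{j=1}^{J+1}\alpha_{r,j}\,\phi\Big(\frac1{j\Lambda}\Big)-\phi_r\Big\rvert
 =O\Big(\Lambda^rh\sum_{i>J}(2\Delta/\Lambda)^i\Big)=O(1/h).
\end{equation}
Both choices of $\phi$ below satisfy the coefficient bound, because $\norm{L_H}_{2\to2}\le2\Delta$.

For (i), let $e=uv$ and take $\phi(x)=b_e^\top(I+xL_H)^{-1}b_e$ and $r=2$. Denote degrees in $H$ by $d_u$. The entries of $L_Hb_e$ at $u$ and $v$ have moduli $d_u+1$ and $d_v+1$. At any other vertex the entry is $\pm1$ if that vertex is adjacent to exactly one of $u,v$, and is $0$ otherwise. Thus
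\begin{equation}\label{eq:phi2}
 \phi_2=\norm{L_Hb_e}_2^2=(d_u+1)^2+(d_v+1)^2+d_u+d_v-2-2t_e .
\end{equation}
By \eqref{eq:joinp}, $\phi(1/(j\Lambda))=j\Lambda\,p_e(G_{j\Lambda})$. Substitute the approximate marginals into \eqref{eq:extrapolate} and solve \eqref{eq:phi2} for $t_e$. The result is $t_e+\xi_e+O(1/h)$, where $\norm\xi_2=O(\Lambda^3\kappa)$. Round it to the nearest integer in $[0,\Delta]$ by binary search. This gives $t_e$ unless $\abs{\xi_e}\ge1/4$, which happens for at most $16\norm\xi_2^2$ edges.

For (ii), take $\phi(x)=\log\det(I+xL_H)$ and $r=3$. If $H$ has $t$ triangles, then
\[
 3\phi_3=\tr L_H^3=\sum_ud_u^3+3\sum_ud_u^2-6t .
\]
The claim now follows from \eqref{eq:jointau} and \eqref{eq:extrapolate}.
\end{proof}

We apply this to a disjoint union of many small graphs. The parameter $\Lambda$ is then governed mainly by the size of one component, while the error $\kappa$ is shared among all of them.

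\begin{lemma}[Batch multiplication]\label{lem:batch}
Assume that hypothesis (b) of Theorem~\ref{thm:main} holds on all the graphs $G_\lambda$ of Lemma~\ref{lem:join}. Let $\gamma>3/\delta$ and $\eps'>\eps$. Then any $k\ge q^{\gamma-2}$ pairs of $q\times q$ matrices over $\F_2$ can be multiplied in total time $O((kq^2)^{1+\eps'})$.
\end{lemma}

\begin{proof}
Let $M=kq^2$, so that $q\le M^{1/\gamma}$. Choose $\eta>0$ so small that
\[
 6/\gamma+8\eta\le2\delta\qquad\text{and}\qquad(1+\eta)(1+\eps)<1+\eps' .
\]

We first describe a procedure that gets most entries right. Given the list $(P_i,Q_i)_{i\le k}$, regard its matrices as $0/1$ integer matrices. For each $i$ take three sets $U_i,V_i,W_i$ of $q$ vertices. Join $U_i$ to $V_i$ according to $P_i$, join $V_i$ to $W_i$ according to $Q_i$, and join $U_i$ to $W_i$ completely. Let $H$ be the disjoint union of these graphs, with $h=3kq$ and $\Delta=2q$. For $u\in U_i$ and $w\in W_i$, the number $t_{uw}$ is the $(u,w)$ entry of the integer product $P_iQ_i$.

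Here $\Lambda=O(qM^\eta)$, and the test graphs have $O(M^{1+\eta})$ edges. On each of them the assumed algorithm has, with probability at least $3/4$, an $\ell_2$ error at most $\kappa$, where $\kappa^2=O(M^{1-2\delta+\eta})$. Run it $O(\log M)$ times on each test graph, and select an output that is within $2\kappa$ of more than half of the outputs. With probability $1-O(1/M)$, for each test graph more than half of the runs succeed. In that case such an output exists, and its error is at most $3\kappa$. Lemma~\ref{lem:triangles}(i) then gives all the $M$ entries of the products, apart from
\[
 O(\Lambda^6\kappa^2)=O\big(M^{6/\gamma+6\eta}\cdot M^{1-2\delta+\eta}\big)=O(M^{1-\eta})
\]
exceptions. So on every list the expected fraction of wrong entries is $O(M^{-\eta})$.

It remains to correct the errors. Choose independent uniform matrices $P_i^0,Q_i^0$ over $\F_2$, and put $P_i^1=P_i+P_i^0$ and $Q_i^1=Q_i+Q_i^0$. Then
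\begin{equation}\label{eq:blr}
 P_iQ_i=\sum_{x,y\in\{0,1\}}P_i^xQ_i^y\qquad\text{over }\F_2,
\end{equation}
and each of the four lists $(P_i^x,Q_i^y)_{i\le k}$ is uniformly distributed.

Before passing such a list to the procedure, apply three independent uniform cyclic shifts: one to the index $i$, one to the rows of all the left factors, and one to the columns of all the right factors. The shifted list is uniform and independent of the shifts. Hence the set of positions where the procedure errs is also independent of the shifts. On the other hand, the shifts move any given entry of the products to a uniformly random position. So this entry is computed incorrectly with probability $O(M^{-\eta})$.

By \eqref{eq:blr}, each entry of each $P_iQ_i$ is obtained correctly with probability at least $3/4$. An entry-wise majority over $O(\log M)$ independent repetitions makes all the entries correct with probability at least $2/3$. The total time is $\widetilde O(M^{(1+\eta)(1+\eps)})=O(M^{1+\eps'})$.
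\end{proof}

\section{Proof of main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A program written in time $O(m^{1+\eps})$ has length $O(m^{1+\eps})$. So by Lemma~\ref{lem:gradient} and the Baur--Strassen theorem, (a) implies (b) on the same class of graphs. If (b) holds whenever $m\le2n$, then it holds for all graphs by \eqref{eq:subdivide}. If it holds whenever $\norm{\olPi}_{2\to2}\le4$, then it holds for all the graphs $G_\lambda$ by Lemma~\ref{lem:join}. In either case Lemma~\ref{lem:batch} gives the first conclusion.

For the second, fix $\nu>\omega$. By the definition of $\omega$, for some $r\ge2$ there is a bilinear algorithm over $\F_2$ that multiplies $r\times r$ matrices with $R$ products, where $r^2\le R\le r^\nu$. For $\ell\ge1$ put
\[
 k=R^\ell,\qquad q=\lfloor k^{1/(\gamma-2)}\rfloor,\qquad N=r^\ell q .
\]
Applying the bilinear algorithm recursively for $\ell$ levels reduces one $N\times N$ product to $k$ products of $q\times q$ matrices, at the cost of $O(\ell kq^2)$ additions. We compute these $k$ products together by Lemma~\ref{lem:batch}. The total time is $O(k^{\gamma(1+\eps')/(\gamma-2)})$, whereas $N=\Omega(k^{1/\nu+1/(\gamma-2)})$. In terms of $N$, the exponent of the running time is therefore at most
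\[
 \nu\cdot\frac{1+\eps'}{1+(\nu-2)/\gamma}\,.
\]
Consecutive values of $N$ have bounded ratio, so other sizes are handled by padding. Taking $\nu$, $\gamma$ and $\eps'$ close enough to $\omega$, $3/\delta$ and $\eps$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polynomial}]
Since $d=O(\sqrt m)$, Lemma~\ref{lem:polystable} applies. It shows that the estimator is stable with quality $O(ad\log m)=O(m^{1/2-\delta'})$ for every $\delta'<\delta$. We may thus use Theorem~\ref{thm:main} with $\delta'$ in place of $\delta$, and with $\eps$ and $\eps'$ arbitrarily small. Part (i) follows by taking $\delta'=0.9\delta$ and $\gamma=4/\delta$. Part (ii) follows by taking $\delta'$ close to $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unrestricted}]
Run the algorithm a constant number of times on each test graph and take medians, so that all $J+1$ estimates are accurate with probability at least $2/3$. This takes time $(\Delta h^{1+\eta})^{1+o(1)}$. Lemma~\ref{lem:triangles}(ii) gives the number of triangles with error
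\[
 O\big(\Delta^3h^{3\eta}(\Delta h^{1+\eta})^{1/2-\delta}\big)=O\big(\Delta^{7/2}h^{1/2-\delta+4\eta}\big).
\]
Now choose $\eta=\min(\eps/4,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We first estimate the increment \eqref{eq:series} for given conductances $c$. Kyng and Sachdeva \cite{KS16} compute, in time $\widetilde O(m)$ and with failure probability at most $m^{-3}$, a Cholesky factorization with $\widetilde O(m)$ non-zero entries of a matrix between $\frac12L$ and $\frac32L$. Together with $O(\log m)$ steps of iterative refinement, it gives a circuit of size $\widetilde O(m)$ that applies a fixed matrix $\widetilde\Pi_c$ with $\|\widetilde\Pi_c-\Pi_c\|_{2\to2}\le m^{-3}$. Choose $x\in\{\pm1\}^E$ uniformly, let $d=\lceil\log_2m\rceil$, and define
\[
 Z_c(s):=\sum_{j=1}^d\frac{(-1)^{j+1}}j\,x^\top(\widetilde\Pi_cS\widetilde\Pi_c)^jx,
 \qquad S=\diag(s).
\]
This is a polynomial in $s$ of degree at most $d$, with a circuit of size $\widetilde O(m)$.

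For real $s$ with $\norm s_\infty\le1/2$, the matrix $K=\log(I+\Pi_cS\Pi_c)$ is symmetric, and has rank less than $n$ and norm at most $1$. Truncating its series and replacing $\Pi_c$ by $\widetilde\Pi_c$ changes it by $O(2^{-d}+dm^{-3})$ in norm. Thus $Z_c(s)=x^\top Kx+O(1)$. By \eqref{eq:series}, the increment we want is $\tr K=\mathbb E\,x^\top Kx$.

Now fix a spanning tree $T$, and let $c^{(i)}$ equal $1$ on $T$ and $(9/16)^i$ off $T$. The square roots of these conductances are rational. We have $c^{(0)}=\one$ and $c^{(i+1)}=c^{(i)}(\one+s^*)$, where $s^*=-\frac7{16}\one_{E\setminus T}$. Choose $\ell=O(\log n)$ with $mn(9/16)^\ell\le1$. Effective resistances in $T$ are at most $n$, and $\log\det(I+X)\le\tr X$ for positive semi-definite $X$. Hence $0\le\log\tau(c^{(\ell)})\le1$. The estimator outputs
\[
 Y(c):=Z_{c^{(0)}}(c-\one)-\sum_{i=0}^{\ell-1}Z_{c^{(i)}}(s^*),
\]
with a fresh vector $x$ in each term.

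Fix $c\in[\frac12,\frac32]^E$, and suppose that all the factorizations succeed. The increments telescope. So up to an error $O(\ell)$, the difference $Y(c)-\log\tau(c)$ is a centered quadratic form in independent signs. Its matrix is block diagonal, with norm at most $1$ and squared Frobenius norm at most $n(\ell+1)$. By the Hanson--Wright inequality \cite{RV13}, the modulus of such a form exceeds $t$ with probability at most
\[
 2\exp\Big(-c_0\min\Big\{\frac{t^2}{n(\ell+1)},\,t\Big\}\Big)
\]
for an absolute constant $c_0>0$. Taking $t$ to be a large multiple of $\sqrt n\log n$ makes the total failure probability less than $1/m$.
\end{proof}

\begin{thebibliography}{CGPSSW18}

\bibitem[ALOVV21]{ALOVV21}
N.~Anari, K.~Liu, S.~Oveis Gharan, C.~Vinzant and T.-D.~Vuong.
Log-concave polynomials IV: approximate exchange, tight mixing times, and near-optimal sampling of forests. STOC 2021.

\bibitem[BLR93]{BLR93}
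M.~Blum, M.~Luby and R.~Rubinfeld.
Self-testing/correcting with applications to numerical problems.
\emph{J. Comput. System Sci.} 47 (1993).

\bibitem[BS83]{BS83}
W.~Baur and V.~Strassen.
The complexity of partial derivatives.
\emph{Theoret. Comput. Sci.} 22 (1983).

\bibitem[CGPSSW18]{CGPSSW18}
T.~Chu, Y.~Gao, R.~Peng, S.~Sachdeva, S.~Sawlani and J.~Wang.
Graph sparsification, spectral sketches, and faster resistance computation, via short cycle decompositions. FOCS 2018. arXiv:1805.12051.

\bibitem[DKS23]{DKS23}
R.~V.~Dwaraknath, I.~Karmarkar and A.~Sidford.
Towards optimal effective resistance estimation. arXiv:2306.14820, 2023.

\bibitem[DPPR17]{DPPR17}
D.~Durfee, J.~Peebles, R.~Peng and A.~B.~Rao.
Determinant-preserving sparsification of SDDM matrices with applications to counting and sampling spanning trees. FOCS 2017. arXiv:1705.00985.

\bibitem[Fis26]{Fis26}
N.~Fischer.
The hyperclique hypothesis is false. arXiv:2611.03880, 2026.

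\bibitem[GNS26]{GNS26}
O.~Gurel-Gurevich, A.~Nachmias and S.~Sachdeva.
A tight bound on localization of electrical flows. arXiv preprint, May 2026.

\bibitem[HAB14]{HAB14}
T.~Hunter, A.~El Alaoui and A.~Bayen.
Computing the log-determinant of symmetric, diagonally dominant matrices in near-linear time. arXiv:1408.1693, 2014.

\bibitem[Hut89]{Hut89}
M.~F.~Hutchinson.
A stochastic estimator of the trace of the influence matrix for Laplacian smoothing splines.
\emph{Comm. Statist. Simulation Comput.} 18 (1989).

\bibitem[KS16]{KS16}
R.~Kyng and S.~Sachdeva.
Approximate Gaussian elimination for Laplacians: fast, sparse, and simple. FOCS 2016.

\bibitem[LPY25]{LPY25}
Y.~P.~Liu, R.~Peng and J.~Yang.
Approximate spanning tree counting from uncorrelated edge sets. arXiv preprint, 2025.

\bibitem[LY26]{LY26}
R.-H.~Li and Y.~Yang.
An $m+n^{3/2}$ algorithm for counting spanning trees by $\ell_1$-regularized resistance. arXiv:2609.03574, 2026.

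\bibitem[MNSUW18]{MNSUW18}
C.~Musco, P.~Netrapalli, A.~Sidford, S.~Ubaru and D.~P.~Woodruff.
Spectrum approximation beyond fast matrix multiplication: algorithms and hardness. ITCS 2018. arXiv:1704.04163.

\bibitem[Rie14]{Rie14}
M.~Riesz.
Eine trigonometrische Interpolationsformel und einige Ungleichungen f\"ur Polynome.
\emph{Jahresber. Deutsch. Math.-Verein.} 23 (1914).

\bibitem[RV13]{RV13}
M.~Rudelson and R.~Vershynin.
Hanson--Wright inequality and sub-gaussian concentration.
\emph{Electron. Commun. Probab.} 18 (2013).

\bibitem[Sch18]{Sch18}
A.~Schild.
An almost-linear time algorithm for uniform random spanning tree generation. STOC 2018.

\bibitem[Sch81]{Sch81}
A.~Sch\"onhage.
Partial and total matrix multiplication.
\emph{SIAM J. Comput.} 10 (1981).

\bibitem[SRS18]{SRS18}
A.~Schild, S.~Rao and N.~Srivastava.
Localization of electrical flows. SODA 2018.

\end{thebibliography}

\end{document}
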